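\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper, margin=1in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Swap}{\mathrm{Swap}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\newcommand{\mel}[3]{\langle #1 | #2 | #3 \rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

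\begin{document}
\title{Testable families of quantum states are sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a family of pairwise far pure states on $n$ qubits, in which membership can be tested from $t$ copies, has at most $2^{\poly(n,t)}$ members. The tester may be an arbitrary joint measurement with two-sided error. This proves the conjecture of Alrabiah, Arunachalam, Grewal and Wright that there is no dense family of testable states. Previously, obstructions were known only for particular families, such as the phase states of Reed-Muller codes.

It follows that for every family of pairwise far states, testing and learning need the same number of copies, up to a polynomial in that number and in $n$. It also follows that no such family can serve as the locally testable code in a PCP-style proof of $\QMA(2)=\NEXP$.
\end{abstract}

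\section{Introduction}

Locally testable codes are among the basic objects of complexity theory. They pack exponentially many far-apart strings into a space, in such a way that a few queries reveal whether a given string is close to one of them. This is what allows the verifier of a PCP to check a proof that is far too long to read.

A quantum verifier might hope to hold such a proof in its hands. There is room for $2^{2^{\Omega(n)}}$ pairwise far states on $n$ qubits, so every exponentially long string can be given its own short quantum encoding. If some such encoding could be recognized from a few copies, it would be a quantum counterpart of a locally testable code. In this paper we show that none can.

Let us set up the problem. A state on $n$ qubits is a unit vector in $\C^D$, where $D\le 2^n$, and states that differ by a phase are identified. We measure distance by the infidelity
$$\dist(x,y)=1-|\ip{x}{y}|^2 .$$
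A family $\calF$ of states is \emph{$\gamma$-separated} if $\dist(\psi,\psi')\ge\gamma$ for all distinct $\psi,\psi'\in\calF$. A two-outcome measurement on $t$ copies is an operator $0\preceq M\preceq I$ on $(\C^D)^{\otimes t}$, and it accepts $x$ with probability
$$p(x)=\mel{x^{\otimes t}}{M}{x^{\otimes t}}.$$
We call $M$ an \emph{$\epsilon$-tester} for $\calF$ if $p(\psi)\ge 2/3$ for every $\psi\in\calF$, and $p(x)\le 1/3$ whenever $\dist(x,\psi)\ge\epsilon$ for all $\psi\in\calF$. No bound is placed on the running time.

Alrabiah, Arunachalam, Grewal and Wright~\cite{AAGW} define a \emph{dense family of testable states} to be a $\frac12$-separated family of $2^{2^n}$ states on $\poly(n)$ qubits that has $\epsilon$-testers using $\poly(n,1/\epsilon)$ copies. Such a family is the first thing that one would need in order to simulate the PCP for $\NEXP$ with unentangled quantum proofs. They showed that low-degree phase states do not form one, and conjectured that no family does.

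\subsection{Our Results}

Our main theorem proves this conjecture. All logarithms are to base $2$.

\begin{theorem}[Testable families are sparse]
\label{thm:main}
There is an absolute constant $c$ such that the following holds. Let $0<\gamma\le1$, and let $\calF$ be a $\gamma$-separated family of states on $n$ qubits that has a $(\gamma/100)$-tester using $t$ copies. Then
$$\log|\calF| = O\big(\max\{t,n,1/\gamma\}^{c}\big).$$
\end{theorem}

Taking $\gamma=1/2$, a family on $\poly(n)$ qubits that can be tested with $\poly(n)$ copies at the single value $\epsilon=1/200$ has only $2^{\poly(n)}$ members. Up to the polynomial, this is best possible, since every family $\calF$ can be tested with $O(\log|\calF|)$ copies when $\epsilon$ is constant~\cite{HLM}. The dependence on $n$ cannot be dropped either: the $2^{\Theta(n^2)}$ stabilizer states are $\frac12$-separated, and can be tested with $O(1)$ copies~\cite{GNW}. Our proof gives $c<2000$, and we have made no attempt to optimize this.

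In fact the proof uses the soundness of the tester only near $\calF$. Call $\psi$ an \emph{$\epsilon$-peak} of $M$ if $p(\psi)\ge2/3$, while $p(x)\le1/3$ for every $x$ with $\dist(x,\psi)=\epsilon$.

\begin{theorem}[Measurements have few peaks]
\label{thm:peaks}
Let $0<\gamma\le 1$, and let $M$ be any two-outcome measurement on $t$ copies of an $n$-qubit state. Every $\gamma$-separated family $\calF$ of $(\gamma/100)$-peaks of $M$ satisfies $\log|\calF| = O\big(\max\{t,n,1/\gamma\}^{c}\big)$.
\end{theorem}

We give two consequences. To \emph{learn} $\calF$ is to identify an unknown member of it, with probability at least $2/3$ for each member.

\begin{corollary}[Testing implies learning]
\label{cor:learn}
Let $\calF$ be a $\gamma$-separated family on $n$ qubits. Let $t_{\rm test}$ and $t_{\rm learn}$ be the least numbers of copies needed to $(\gamma/100)$-test it and to learn it. Then
$$t_{\rm test}=O(t_{\rm learn}+1/\gamma)\qquad\text{and}\qquad t_{\rm learn}\le\poly(t_{\rm test},n,1/\gamma).$$
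\end{corollary}

\begin{corollary}[Codeword states]
\label{cor:codes}
Let $\calC\subseteq\Sigma^\ell$ be a code of relative distance $\delta_\calC$, and let $\calF$ be one of the following families.
\begin{enumerate}[(i)]
\item The states $\ell^{-1/2}\sum_i|i,w_i\rangle$ for $w\in\calC$. Here put $\gamma=\delta_\calC$.
\item The states $\ell^{-1/2}\sum_a e^{2\pi i w_a/q}|a\rangle$ for $w\in\calC$, where $\calC$ is linear over a prime field $\mathbb F_q$ and contains the all-ones word. Here put $\gamma=\delta_\calC/q^2$.
\end{enumerate}
If $\calF$ lives on $n$ qubits and has a $(\gamma/100)$-tester using $t$ copies, then $\max\{t,n,1/\gamma\}=\Omega\big((\log|\calC|)^{1/c}\big)$.
\end{corollary}

A second conjecture in~\cite{AAGW} is that testing and learning have the same copy complexity for the phase states of every linear code. Corollary~\ref{cor:learn} establishes a polynomial relation between the two, for all separated families. It does not show equality. We also stress that our results exclude one route to $\QMA(2)=\NEXP$, and do not decide that question.

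\subsection{Related work}

\paragraph{Phase states:} The closest earlier work is~\cite{AAGW}. It proves that testing $m$-variate phase states of degree $d$ takes $\Omega\big(\binom{\lfloor m/2\rfloor}{\lfloor (d-1)/2\rfloor}\big)$ copies, through a reduction that applies to any linear code whose dual can be decoded from many random errors. For Reed-Muller codes of small degree, that bound is much stronger than Corollary~\ref{cor:codes}. On the other hand, it relies on the states being phase states of a linear code, and on a decoding theorem for the dual code. For fixed degree and field, the copy complexity of \emph{learning} phase states is $\Theta(m^{d-1})$~\cite{ABDY,ZL}.

\paragraph{Unentangled proofs:} Harrow and Montanaro~\cite{HM} showed that two unentangled proofs are as powerful as polynomially many, which is why testers that use many copies are relevant to $\QMA(2)$. Jeronimo and Wu~\cite{JW} showed that unentangled proofs capture $\NEXP$, for a suitable constant gap, if they are promised to have nonnegative amplitudes. Our testers must be sound against all pure states.

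\paragraph{De Finetti theorems:} In trace distance, a few systems of a symmetric state are guaranteed to be close to a mixture of product states only when the total number of systems exceeds the dimension $D$~\cite{CKMR}. The information-theoretic versions of Brand\~ao, Christandl and Yard~\cite{BCY} and Brand\~ao and Harrow~\cite{BH} need only a number logarithmic in $D$, but they apply to restricted measurements, such as one-way LOCC. They therefore say nothing about a general tester. We borrow from these works the use of the chain rule to find a small conditional mutual information.

\paragraph{Recovery maps and mean-field theory:} We use the theorem of Fawzi and Renner~\cite{FR} on approximate Markov chains, in the form proved by Wilde~\cite{Wilde}. The view of recovery maps as approximate cloners appears in work of Lemm and Wilde~\cite{LW}. Our Theorem~\ref{thm:taylor} is a form of Bogoliubov's second-order approximation for bosons near a mean-field optimum; see~\cite{LNSS} for a rigorous treatment of that theory. We need a version for arbitrary many-body operators, with possibly degenerate optima and with errors independent of the dimension, and we prove it from scratch.

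\medskip
To our knowledge, no bound on the size of a general testable family was known beyond the volume bound, which is doubly exponential in $n$.

\subsection{Overview of the proof}

Draw $\psi$ uniformly from $\calF$. If $\calF$ is huge, then the entropy of $K$ copies of $\psi$ grows linearly in $K$ for a long time. We show that a tester forces this growth to slow down almost to a halt after polynomially many copies.

The plan is to clone. There is a channel, a recovery map, that turns $K$ copies into $(1+\delta)K$ systems whose state, \emph{averaged over $\psi$}, is exactly that of $(1+\delta)K$ true copies. Its output therefore passes any test that true copies pass. For a well-chosen $K$, each output system differs from $\psi$ with probability only $O(\delta n)$. Errors at this rate can carry all the entropy of the $\delta K$ new copies, so there is no contradiction yet. We want to use the tester to show that the true error rate is much smaller.

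There are two obstacles. The first is that the tester need not notice small errors, since $p$ may be constant near $\psi$. We deal with this by replacing $\psi$ with a more rigid object. Place $m$ states in the ball around $\psi$, reward them for being accepted, and make them repel each other. The repulsion pushes them apart until they meet the slope of $p$. At equilibrium each of them may still be free to move, but their common center $\varphi_0$ is pinned: to move it costs energy, at a quadratic rate. The energy is the expectation of an observable that does not depend on $\psi$. We call this equilibrium an \emph{anchor}, and we clone $\varphi_0$, keeping a comparatively small supply of the other $m$ states on the side.

The second obstacle is that the output of the channel is entangled, whereas our information about the energy concerns product states. We cannot afford a de Finetti theorem. However, the output is close to a \emph{known} product state, and we need to control the energy only to second order around it. The Hessian at a maximum is minus a sum of squares, and this certificate remains valid for entangled symmetric states, with an error that is independent of the dimension.

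Together, these steps show that the cloning errors on $\varphi_0$ occur at a rate of about $\delta n/m$, apart from a rare failure event. A failure is harmless, because the channel has few Kraus operators and cannot create much entropy. So the new copies of $\varphi_0$ carry almost no entropy, and $\calF$ must be small.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and states the facts about entropy that we use. Section~\ref{sec:anchor} constructs anchors, and Section~\ref{sec:taylor} proves the second-order inequality for entangled states. We combine them to prove Theorem~\ref{thm:peaks} in Section~\ref{sec:count}, and derive the remaining results in Section~\ref{sec:conseq}.

\section{Preliminaries}
\label{sec:prelim}

We write $[x]=|x\rangle\langle x|$, and use $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert-Schmidt norms. All constants hidden by $O(\cdot)$ are absolute, except in Taylor remainders such as $O(\|v\|^3)$.

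For unit vectors, $\sqrt{\dist(x,y)}$ is the trace distance between $[x]$ and $[y]$. In particular it is a metric, and the probabilities of any measurement outcome on $x$ and on $y$ differ by at most $\sqrt{\dist(x,y)}$. Also $\|[x]-[y]\|_2^2=2\dist(x,y)$.

An \emph{array} is a collection of copies of $\C^D$, called \emph{sites}, arranged in rows and in columns numbered $0,\ldots,m$. A tuple $x=(x_0,\ldots,x_m)$ of vectors is identified with the vector $x_0\otimes\cdots\otimes x_m$ of one row. A state of an array with $k$ rows is \emph{column-symmetric} if it is supported on $\Sym^k(\C^D)^{\otimes(m+1)}$, with one factor for each column.

We write $S$ for von Neumann entropy and $h$ for binary entropy. We use the following standard facts: subadditivity and strong subadditivity; the bounds $|S(P|C)|\le\log\dim P$ and $S(\rho)\ge-\log\tr\rho^2$; that a projective measurement whose outcome is forgotten does not decrease entropy; and that a channel does not increase the Holevo information $S(\E\rho_\psi)-\E S(\rho_\psi)$ of an ensemble. The fidelity $\Fid(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ does not decrease under channels.

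The one deeper tool is the following.

\begin{lemma}[Recovery~\cite{FR,Wilde}]
\label{lem:recovery}
Let $\rho_{PCE}$ be a state on finite-dimensional registers with $I(P:E|C)\le\eta$, where $\eta>0$. Then there is a channel $\calR$ from the support of $\rho_C$ to $CE$ such that:
\begin{enumerate}[(a)]
\item $\calR(\rho_C)=\rho_{CE}$;
\item $\calR$ has at most $\dim E$ Kraus operators;
\item $\Fid\big(\rho_{PCE},(\mathrm{id}_P\otimes\calR)(\rho_{PC})\big)\ge1-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For real $\theta$, let $\calR_\theta$ be the rotated Petz map. Its Kraus operators are
$$\rho_{CE}^{(1+i\theta)/2}\big(\rho_C^{-(1+i\theta)/2}\otimes|e\rangle\big),$$
where $e$ runs over an orthonormal basis of $E$ and powers are taken on supports. Every $\calR_\theta$ satisfies (a) and (b). Wilde~\cite{Wilde} proved that
$$\sup_\theta\Fid\big(\rho_{PCE},(\mathrm{id}_P\otimes\calR_\theta)(\rho_{PC})\big)\ge2^{-I(P:E|C)}.$$
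Since $2^{-\eta}>1-\eta$, some $\theta$ satisfies (c).
\end{proof}

\section{Anchoring a Peak}
\label{sec:anchor}

Fix the measurement $M$ and an integer $m\ge1$. For a tuple $x=(x_0,\ldots,x_m)$ of unit vectors, define the \emph{energy}
$$f(x)=\frac1m\sum_{j}p(x_j)-\frac1{m^2}\sum_{i\ne j}|\ip{x_i}{x_j}|^2+\frac1m\sum_j|\ip{x_0}{x_j}|^2 .$$
In this section $i$ and $j$ range over $1,\ldots,m$, and $\sum_{i\neq j}$ is over ordered pairs. Note that $-1\le f\le2$. Moreover, $f(x)=\mel{x^{\otimes t}}{H}{x^{\otimes t}}$ for the following operator on $t$ rows:
\begin{equation}
\label{eq:H}
H=\frac1m\sum_jM_j-\frac1{m^2}\sum_{i\ne j}\Swap_{ij}+\frac1m\sum_j\Swap_{0j}.
\end{equation}
Here $M_j$ is $M$ acting on column $j$, and the swaps act on sites of the first row. We have $\|H\|\le3$.

\begin{theorem}
\label{thm:anchor}
Let $\psi$ be an $\epsilon$-peak of $M$, with $0<\epsilon\le1/100$. Then there is a tuple $\varphi=(\varphi_0,\ldots,\varphi_m)$ of unit vectors such that $\dist(\varphi_0,\psi)\le4\epsilon$ and, for all tuples $x$ of unit vectors in some neighborhood of $\varphi$,
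\begin{equation}
\label{eq:anchor}
f(x)\le f(\varphi)-\frac14\dist(x_0,\varphi_0)+\frac2{m^2}\sum_{j}\dist(x_j,\varphi_j).
\end{equation}
\end{theorem}

We call $\varphi$ an \emph{anchor} of $\psi$.

\subsection{Outline of Construction}

We maximize $f$ while confining $x_1,\ldots,x_m$ to the ball around $\psi$. Since $p$ is small on the boundary of this ball, the maximum is attained in the interior. The repulsion term is, up to a constant, $-\|\frac1m\sum_j[x_j]\|_2^2$. It is therefore strongly concave in the average of the $[x_j]$, and this pins the average. The last term ties $x_0$ to the top eigenvector of the average.

\subsection{Proof of Theorem~\ref{thm:anchor}}

\begin{proof}
Let $\mathcal B$ be the compact set of unit vectors $y$ with $\dist(y,\psi)\le\epsilon$. Let $\varphi$ maximize $f$, subject to $\varphi_1,\ldots,\varphi_m\in\mathcal B$ and with $\varphi_0$ an arbitrary unit vector.

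\step{Location of the Maximum}
Put $\sigma=\frac1m\sum_j[\varphi_j]$. Then $\varphi_0$ is a top eigenvector of $\sigma$, and its eigenvalue $\lambda$ satisfies $\lambda\ge\mel\psi\sigma\psi\ge1-\epsilon$. Hence $\dist(\varphi_0,\varphi_j)\le\epsilon$ for some $j$. The triangle inequality for $\sqrt{\dist}$ gives $\dist(\varphi_0,\psi)\le4\epsilon$.

If we vary only the $j$th vector, then $mf$ is equal, up to an additive constant, to
$$g_j(y)=p(y)-\frac2m\sum_{i:\,i\ne j}|\ip{\varphi_i}{y}|^2+|\ip{\varphi_0}{y}|^2 .$$
So $\varphi_j$ maximizes $g_j$ over $\mathcal B$. If $\dist(y,\psi)=\epsilon$, then
$$g_j(y)-g_j(\psi)\le-\frac13+3\sqrt\epsilon<0.$$
Therefore $\dist(\varphi_j,\psi)<\epsilon$ for every $j$. It is thus enough to prove~\eqref{eq:anchor} whenever $x_1,\ldots,x_m\in\mathcal B$.

\step{Quadratic Decay}
Write
$$X_j=[x_j]-[\varphi_j],\qquad X=\frac1m\sum_jX_j,\qquad Y=[x_0]-[\varphi_0],\qquad z=\dist(x_0,\varphi_0).$$
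Expanding each $|\ip{y}{y'}|^2=\tr([y][y'])$ in the definition of $f$, we get the identity
$$f(x)-f(\varphi)=\frac1m\sum_j\big(g_j(x_j)-g_j(\varphi_j)\big)-\|X\|_2^2+\frac1{m^2}\sum_j\|X_j\|_2^2+\tr(Y\sigma)+\tr(YX).$$
The first sum is at most $0$, and $\|X_j\|_2^2=2\dist(x_j,\varphi_j)$. The other eigenvalues of $\sigma$ are at most $1-\lambda$, so
$$\tr(Y\sigma)\le\lambda(1-z)+(1-\lambda)z-\lambda\le-(1-2\epsilon)z.$$
Finally, $\tr(YX)-\|X\|_2^2\le\|Y\|_2^2/4=z/2$. Since $\frac12-2\epsilon\ge\frac14$, inequality~\eqref{eq:anchor} follows.
\end{proof}

\section{A Second-Order Inequality for Entangled States}
\label{sec:taylor}

In this section we show that an inequality valid for product states near $\varphi$ is approximately valid for all column-symmetric states near $\varphi$. To express ``near $\varphi$'', we use $L$ spare rows, and keep only the part of the state on which all of them equal $\varphi$. Conditioning in this way leaves errors at a rate of about $1/L$. What matters below is that the bound has a power of $L$ strictly smaller than $-1$.

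\begin{theorem}
\label{thm:taylor}
Let $t\ge2$, $L\ge1$ and $k\ge\max\{t,L^{3/2}\}$ be integers, and put $T=(m+1)t$. Let $\varphi=(\varphi_0,\ldots,\varphi_m)$ be a tuple of unit vectors. Let $G$ be a Hermitian operator on $t$ rows with $\|G\|\le8$. Suppose that $\mel{x^{\otimes t}}{G}{x^{\otimes t}}$ equals $0$ at $x=\varphi$, and is at most $0$ for all tuples $x$ of unit vectors in a neighborhood of $\varphi$.

Consider an array with $k+L$ rows. Let $G$ act on the first $t$ rows, and let $\Gamma=[\varphi]^{\otimes L}$ act on the last $L$ rows. Then every column-symmetric state $\omega$ satisfies
$$\tr(\omega\,\Gamma G)\le O\big(T^8L^{-7/6}\big).$$
\end{theorem}

\subsection{Outline of Proof}

We write the Hessian of $G$ at $\varphi$ as minus a sum of squares, plus a small multiple of the identity. Each square is then realized by an operator $O^\dagger\otimes O$ on two rows. Such an operator is almost nonnegative on a symmetric state with many rows. The resulting operator $G'$ agrees with $G$ to second order, so $G-G'$ contributes only through terms that involve at least three errors.

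\subsection{Proof of Theorem~\ref{thm:taylor}}

\begin{proof}
Put $s=m+1$. In this proof $j$ ranges over $0,\ldots,m$. Let $\xi$ be a purification of $\omega$, and let $\zeta=\Gamma\xi$. Then $\|\zeta\|\le1$, and $\zeta$ is fixed by every permutation of the first $k$ sites of a column. We must bound $\mel\zeta G\zeta$.

\step{Excitations are Rare}
Measure each site of $\xi$, in each column $j$, with the projectors $[\varphi_j]$ and $Q_j=I-[\varphi_j]$. Call the site \emph{excited} if the outcome is $Q_j$. The distribution of outcomes is invariant under permutations within columns.

Let $U$ be a set of $w$ sites in the first $t$ rows, of which $w_j$ are in column $j$. We claim that
\begin{equation}
\label{eq:rare}
\Pr[\text{all of $U$ is excited, and no site in the last $L$ rows is}]\le w!/L^w.
\end{equation}
Indeed, in each column $j$ consider the $L+w_j$ sites that lie in $U$ or in the last $L$ rows. Choose $w_j$ of them, and demand that among these $L+w_j$ sites exactly the chosen ones be excited. The resulting events are disjoint and equally likely, and there are $\prod_j\binom{L+w_j}{w_j}\ge L^w/w!$ of them. The event in~\eqref{eq:rare} is one of them.

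Let $\Pi_w$ project onto the vectors with exactly $w$ excited sites among the $T$ sites of the first $t$ rows, and let $\Pi_{\ge w}=\sum_{w'\ge w}\Pi_{w'}$. By~\eqref{eq:rare} and a union bound,
\begin{equation}
\label{eq:tail}
\|\Pi_{\ge w}\zeta\|\le(T/L)^{w/2}.
\end{equation}

\step{The Hessian as a Sum of Squares}
Let $V=\bigoplus_j\varphi_j^\perp$. For $v=(v_j)\in V$, define
$$x(v)=\bigotimes_j(\varphi_j+v_j),\qquad \Psi(v)=x(v)^{\otimes t},\qquad\Psi_w(v)=\Pi_w\Psi(v).$$
The vector $\Psi_w(v)$ is a homogeneous polynomial of degree $w$ in the complex coordinates of $v$. By hypothesis, $\mel{\Psi(v)}{G}{\Psi(v)}$ vanishes at $v=0$ and is at most $0$ for small $v$. Its linear term therefore vanishes, and its quadratic term
$$q(v)=\mel{\Psi_1(v)}{G}{\Psi_1(v)}+2\,\mathrm{Re}\,\mel{\Psi_0}{G}{\Psi_2(v)}$$
is at most $0$ on all of $V$. Write $q(v)=-\mel vWv+\mathrm{Re}\,\kappa(v,v)$, with $W$ Hermitian and $\kappa$ symmetric and complex bilinear. Multiplying $v$ by phases, we see that
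$$|\kappa(v,v)|\le\mel vWv\qquad\text{for all }v\in V.$$
In particular $W\succeq0$.

Since $\|\Psi_1(v)\|^2=t\|v\|^2$, we have $\|W\|\le8t$. The vector $\Psi_2(v)$ is a sum of $\binom T2$ terms, one for each pair of excited sites. Pairing one such term with the vector $G\Psi_0$ gives a bilinear form of Hilbert-Schmidt norm at most $\|G\Psi_0\|\le8$. Hence $\|\kappa\|_2\le8T^2$.

Put $\tau=L^{-1/6}$ and $W_\tau=W+\tau I$. Apply the Takagi factorization to the symmetric form $\kappa(W_\tau^{-1/2}\,\cdot\,,W_\tau^{-1/2}\,\cdot\,)$. This gives an orthonormal basis $(\hat e_a)$ of $V$ and numbers $c_a\ge 0$ such that, with $e_a=W_\tau^{1/2}\hat e_a$ and $\ell_a(v)=\ip{e_a}{v}$,
$$W_\tau=\sum_a|e_a\rangle\langle e_a|,\qquad\kappa(v,v)=\sum_ac_a\ell_a(v)^2,\qquad\sum_ac_a^2\le\frac{\|\kappa\|_2^2}{\tau^2}.$$
The inequality $|\kappa(v,v)|\le\mel{v}{W_\tau}{v}$ shows that $c_a\le1$. So we may choose $\alpha_a\ge\beta_a\ge0$ with $\alpha_a^2+\beta_a^2=1$ and $2\alpha_a\beta_a=c_a$. Then $\beta_a\le c_a$, and
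\begin{equation}
\label{eq:sos}
q(v)=\tau\|v\|^2-\sum_a\big|\alpha_a\ell_a(v)-\beta_a\overline{\ell_a(v)}\big|^2 .
\end{equation}

\step{The Comparison Operator}
Let $e_{a,j}$ be the component of $e_a$ in $\varphi_j^\perp$. Define operators on one row by
$$b_a=\sum_j|\varphi_j\rangle\langle e_{a,j}|,\qquad O_a=\alpha_ab_a-\beta_ab_a^\dagger,$$
where the $j$th term of $b_a$ acts on column $j$. Define
$$G'=\tau\sum_jQ_j-\frac12\sum_a\big(O_a^\dagger\otimes O_a+O_a\otimes O_a^\dagger\big),$$
where $Q_j$ acts on site $j$ of the first row, and the tensor products act on the first two rows. We have $\mel{x(v)}{b_a}{x(v)}=\ell_a(v)+O(\|v\|^3)$. So by~\eqref{eq:sos},
\begin{equation}
\label{eq:agree}
\mel{\Psi(v)}{G'}{\Psi(v)}=q(v)+O(\|v\|^3).
\end{equation}

Let $r=\|\sum_aO_a^\dagger O_a\|$. We show that $r$ is bounded independently of $D$. By Cauchy-Schwarz, $b_a^\dagger b_a\preceq s\sum_j|e_{a,j}\rangle\langle e_{a,j}|$, with the $j$th term again on column $j$. For each $j$, the sum $\sum_a|e_{a,j}\rangle\langle e_{a,j}|$ is a diagonal block of $W_\tau$. Hence $\|\sum_ab_a^\dagger b_a\|\le s^2\|W_\tau\|$. Also $\|b_a\|^2\le s\|e_a\|^2\le s\|W_\tau\|$. Using $O_a^\dagger O_a\preceq2b_a^\dagger b_a+2c_a^2b_ab_a^\dagger$, we obtain
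$$r\le2\|W_\tau\|\Big(s^2+\frac{s\|\kappa\|_2^2}{\tau^2}\Big)=O\big(T^6L^{1/3}\big).$$
Another application of Cauchy-Schwarz gives $\|\sum_aO_a^\dagger\otimes O_a\|\le r$. Therefore
\begin{equation}
\label{eq:norm}
\|G-G'\|\le8+\tau s+r=O\big(T^6L^{1/3}\big).
\end{equation}

\step{Bounding $G'$}
Let $O_a^{(l)}$ be $O_a$ acting on row $l$. By the symmetry of $\zeta$,
$$0\le\Big\|\sum_{l=1}^kO_a^{(l)}\zeta\Big\|^2=k\,\mel{\zeta}{O_a^\dagger O_a}{\zeta}+k(k-1)\,\mathrm{Re}\,\mel{\zeta}{O_a^\dagger\otimes O_a}{\zeta}.$$
By~\eqref{eq:rare} with $w=1$, we have $\mel{\zeta}{Q_j}{\zeta}\le1/L$. Summing over $a$ and $j$, and using $k\ge L^{3/2}$,
\begin{equation}
\label{eq:Gprime}
\mel{\zeta}{G'}{\zeta}\le\frac{\tau s}{L}+\frac r{k-1}=O\big(T^6L^{-7/6}\big).
\end{equation}

\step{Bounding $G-G'$}
Put $\Theta=G-G'$. By~\eqref{eq:agree}, the polynomial $\mel{\Psi(v)}{\Theta}{\Psi(v)}$ in $\bar v$ and $v$ has no terms of total degree at most $2$. Its part of bidegree $(w,w')$ is $\mel{\Psi_w(v)}{\Theta}{\Psi_{w'}(v)}$. Comparing coefficients, we get
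$$\mel{\Psi_w(v')}{\Theta}{\Psi_{w'}(v)}=0\qquad\text{for all $v,v'\in V$, whenever $w+w'\le2$.}$$
The vectors $\Psi(v)$ span $\calS=\Sym^t(\C^D)^{\otimes s}$, and so the vectors $\Psi_w(v)$ span $\Pi_w\calS$. The first $t$ rows of $\zeta$ are supported on $\calS$. It follows that $\mel{\Pi_w\zeta}{\Theta}{\Pi_{w'}\zeta}=0$ whenever $w+w'\le2$. Hence
$$\mel\zeta\Theta\zeta=\sum_{w=0}^2\mel{\Pi_w\zeta}{\Theta}{\Pi_{\ge3-w}\zeta}+\mel{\Pi_{\ge3}\zeta}{\Theta}{\zeta}.$$
By~\eqref{eq:tail} and~\eqref{eq:norm}, this is at most $4\|\Theta\|(T/L)^{3/2}=O(T^8L^{-7/6})$. Adding~\eqref{eq:Gprime} completes the proof.
\end{proof}

\section{Counting Peaks}
\label{sec:count}

We now prove Theorem~\ref{thm:peaks}.

\subsection{Outline of Argument}

We take many copies of $\varphi_0$ and fewer copies of $\varphi_1,\ldots,\varphi_m$, and apply a recovery map that adds $\Delta$ systems to the copies of $\varphi_0$. Each of the three conclusions of Lemma~\ref{lem:recovery} has its own job. Conclusion (c) shows that the output is near the anchor. Conclusion (a) shows that the energy is unchanged, which by Sections~\ref{sec:anchor} and~\ref{sec:taylor} makes errors on $\varphi_0$ far rarer still. Conclusion (b) limits the entropy of the output in the event that it is not near the anchor.

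\subsection{Proof of Theorem~\ref{thm:peaks}}

\begin{proof}
We may assume that $t\ge2$, by letting $M$ ignore a copy, and that $\calF$ is nonempty. It is finite by compactness.

\step{Parameters}
Let $N=\max\{N_0,t,n,\lceil1/\gamma\rceil\}$, where $N_0$ is a sufficiently large absolute integer. Put
$$m=N^4,\qquad Z=N^{43},\qquad L=Z^{12},\qquad\delta=Z^{-13},\qquad k=Z^{28},\qquad\Delta=Z^{29},\qquad\eta=2n\delta.$$
Then $T=(m+1)t\le2N^5$. We will show that $\log|\calF|\le Z^{44}=N^{1892}$.

For each $\psi\in\calF$, fix an anchor $\varphi^\psi$ given by Theorem~\ref{thm:anchor} with $\epsilon=\gamma/100$. For distinct $\psi,\psi'\in\calF$, the triangle inequality for $\sqrt{\dist}$ gives
\begin{equation}
\label{eq:sep}
\dist(\varphi_0^\psi,\varphi_0^{\psi'})\ge\big(\sqrt\gamma-2\cdot\sqrt\gamma/5\big)^2\ge\gamma/3.
\end{equation}
The energies $f(\varphi^\psi)$ lie in $[-1,2]$. So there are a number $f^*$ and a subfamily $\calF'$ with $|\calF'|\ge|\calF|/(3Z^{14})$ such that
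$$|f(\varphi^\psi)-f^*|\le Z^{-14}=k^{-1/2}\qquad\text{for all }\psi\in\calF'.$$
From now on, $\E$ denotes the average over $\psi\in\calF'$.

Given $\psi$, consider the following registers.
\begin{itemize}
\item $A_K$ holds $K$ copies of $\varphi^\psi_0$.
\item $B$ holds $k+L$ copies of each of $\varphi^\psi_1,\ldots,\varphi^\psi_m$.
\item $P$ holds an independent, uniformly random classical index $J\in\{0,\ldots,m\}$, and one copy of $\varphi^\psi_J$.
\end{itemize}
Let $\rho$ be their joint state, averaged over $\psi$, and let $e(K)=S(A_KB)_\rho$. When $K\ge k+L$, the first $k+L$ sites of $A_K$ form column $0$ of an array with $k+L$ rows, whose other columns are in $B$.

\step{The Cloning Map}
The index $J$ is independent of $A_KB$. So for every $K$, the conditional entropy $S(P|A_KB)$ is within $n$ of $\log(m+1)$. Let $K$ run from $Z^{42}$ to $2Z^{42}$, in $1/\delta$ steps of size $\Delta$. In one of these steps, $S(P|A_KB)$ falls by at most $2n\delta=\eta$. Fix the value $K$ at the start of that step, and note that
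$$k+L\le K\qquad\text{and}\qquad K+\Delta\le2\Delta/\delta.$$

Write $C=A_KB$ and $A_{K+\Delta}=A_KE$. We have just shown that $I(P:E|C)\le\eta$. Let $\calR$ be the channel of Lemma~\ref{lem:recovery}. Given $\psi$, the register $C$ is in a pure state that lies in the support of $\rho_C$. Let $\omega_\psi$ be the image of this state under $\calR$.

By (a), $\E\,\omega_\psi=\rho_{CE}$. Hence each $\omega_\psi$ is supported within the support of $\rho_{CE}$. In particular it is supported on the symmetric subspace of $A_{K+\Delta}$, and its restriction to the array is column-symmetric. By (b), $\omega_\psi$ has rank at most $2^{n\Delta}$. Since $\calR$ cannot increase Holevo information, and its inputs are pure,
\begin{equation}
\label{eq:holevo}
e(K+\Delta)-e(K)\le\E\,S(\omega_\psi).
\end{equation}

For each $\psi$, let $Q_j^\psi=I-[\varphi_j^\psi]$ act on site $j$ of the first row, and let $\Gamma^\psi=[\varphi^\psi]^{\otimes L}$ act on the last $L$ rows. Consider the measurement that reads $J$, and then runs the swap test on the copy in $P$ and site $J$ of the first row. It accepts $\rho_{PCE}$ with certainty. By (c) and the monotonicity of fidelity, it rejects $(\mathrm{id}_P\otimes\calR)(\rho_{PC})$ with probability at most $\eta$. Given $\psi$ and $J$, its rejection probability on that state is $\frac12\tr(\omega_\psi Q_J^\psi)$. Therefore
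\begin{equation}
\label{eq:near}
\sum_{j=0}^m\E\tr(\omega_\psi Q_j^\psi)\le2(m+1)\eta\le4m\eta.
\end{equation}
By symmetry and a union bound over the last $L$ rows, we also have
\begin{equation}
\label{eq:fail}
1-\E\tr(\omega_\psi\Gamma^\psi)\le4mL\eta.
\end{equation}

\step{Conservation of Energy}
Let $H$ be the operator~\eqref{eq:H} on the first $t$ rows. Let $\bar H$ be the average of $\lfloor k/t\rfloor$ copies of $H$, acting on disjoint groups of $t$ rows among the first $k$. In the product state $(\varphi^\psi)^{\otimes(k+L)}$, the observable $\bar H$ has mean $f(\varphi^\psi)$ and variance at most $9/\lfloor k/t\rfloor\le18t/k$. Since $\bar H$ and $f^*$ do not depend on $\psi$,
$$\E\tr\big(\omega_\psi(\bar H-f^*)^2\big)=\tr\big(\rho_{CE}(\bar H-f^*)^2\big)\le19t/k.$$
By symmetry, $\tr(\omega_\psi\Gamma^\psi H)=\tr(\omega_\psi\Gamma^\psi\bar H)$. Cauchy-Schwarz now gives
\begin{equation}
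\label{eq:energy}
\Big|\E\tr\Big(\omega_\psi\Gamma^\psi\big(H-f(\varphi^\psi)\big)\Big)\Big|\le\sqrt{19t/k}+k^{-1/2}\le6\sqrt t\,Z^{-14}.
\end{equation}

\step{Errors in the Center are Rare}
Define
$$G^\psi=H-f(\varphi^\psi)+\frac14Q_0^\psi-\frac2{m^2}\sum_{j=1}^mQ_j^\psi .$$
Then $\|G^\psi\|\le8$, and Theorem~\ref{thm:anchor} says precisely that $G^\psi$ satisfies the hypothesis of Theorem~\ref{thm:taylor} at $\varphi^\psi$. So for every $\psi\in\calF'$,
$$\tr(\omega_\psi\Gamma^\psi G^\psi)\le O(T^8Z^{-14}).$$
Let $z_\psi=\tr(\omega_\psi\Gamma^\psi Q_0^\psi)$ and $\bar z=\E z_\psi$. Average the last inequality over $\psi$. Using~\eqref{eq:energy}, \eqref{eq:near} and $\Gamma^\psi Q_j^\psi\preceq Q_j^\psi$, we get
\begin{equation}
\label{eq:z}
\bar z\le O(T^8Z^{-14})+\frac{32\eta}m=O\Big(\frac{\delta N^{40}}{Z}+\frac{\delta n}{N^4}\Big)=O(\delta N^{-3}).
\end{equation}

\step{Entropy of the Output}
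Fix $\psi$, and measure $\omega_\psi$ with the projectors $\Gamma^\psi$ and $I-\Gamma^\psi$. Let $\pi_\psi=\tr(\omega_\psi\Gamma^\psi)$, and let $\omega'$ and $\omega''$ be the normalized states after the two outcomes. Omitting any outcome of probability zero, we have
$$S(\omega_\psi)\le1+\pi_\psi S(\omega')+(1-\pi_\psi)S(\omega'').$$
The rank of $\omega''$ is at most that of $\omega_\psi$, so $S(\omega'')\le n\Delta$.

In $\omega'$, the $L$ measured sites of $A_{K+\Delta}$ are pure. By symmetry, each of its other sites has weight $y=z_\psi/\pi_\psi$ outside $\varphi_0^\psi$, and so has entropy at most $h(y)+ny$. By subadditivity,
$$S(\omega')\le\log\dim B+(K+\Delta)\big(h(y)+ny\big).$$
Since $h$ is concave and $h(0)=0$, we have $\E[\pi_\psi h(z_\psi/\pi_\psi)]\le h(\bar z)$. Together with~\eqref{eq:fail}, this gives
$$\E\,S(\omega_\psi)\le1+nm(k+L)+\frac{2\Delta}\delta\big(h(\bar z)+n\bar z\big)+4mL\eta\cdot n\Delta .$$
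The second term is at most $2N^5\Delta/Z$, and the last is at most $8N^6\Delta/Z$. By~\eqref{eq:z}, and because $\log(1/\delta)=O(\log N)$, we have $h(\bar z)+n\bar z=O(\delta N^{-2})$. Thus $\E S(\omega_\psi)=O(\Delta/N^2)$. As $\gamma\ge1/N$ and $N\ge N_0$, inequality~\eqref{eq:holevo} yields
\begin{equation}
\label{eq:slope}
e(K+\Delta)-e(K)\le\gamma\Delta/6.
\end{equation}

\step{Size of the Family}
By strong subadditivity and the symmetry of the copies, $e$ is a concave function on the integers. Put $K^*=K+Z^{44}$. Since $e(K)\le nK+nm(k+L)\le Z^{43}-1$, concavity and~\eqref{eq:slope} give
$$e(K^*)+1\le Z^{43}+\gamma Z^{44}/6<\gamma Z^{44}/3.$$
On the other hand, by~\eqref{eq:sep},
$$\tr\big(\rho_{A_{K^*}B}^2\big)\le\frac1{|\calF'|}+(1-\gamma/3)^{K^*}\le\frac1{|\calF'|}+2^{-\gamma K^*/3}.$$
Hence $e(K^*)+1\ge\min\{\log|\calF'|,\ \gamma K^*/3\}$. The second entry of the minimum is at least $\gamma Z^{44}/3$, so the first must be smaller than that. We conclude that
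$$\log|\calF|\le Z^{44}/3+\log(3Z^{14})\le Z^{44}.\qedhere$$
\end{proof}

\section{Testing, Learning and Codes}
\label{sec:conseq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\epsilon=\gamma/100$. Let $\psi\in\calF$, and suppose that $\dist(x,\psi)=\epsilon$. Every other $\psi'\in\calF$ satisfies $\sqrt{\dist(x,\psi')}\ge\sqrt\gamma-\sqrt\epsilon\ge\sqrt\epsilon$. So the tester accepts $x$ with probability at most $1/3$. Thus every member of $\calF$ is an $\epsilon$-peak of the tester, and Theorem~\ref{thm:peaks} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
Harrow and Winter~\cite{HW} showed that a family with pairwise fidelities at most $1-\gamma$ can be learned from $O(\gamma^{-1}\log|\calF|)$ copies. With Theorem~\ref{thm:main}, this gives the second inequality.

The first is the usual reduction. Run the learner a constant number of times and take the most frequent answer $\psi\in\calF$, so that a member is identified with probability at least $0.9$. Then measure $\lceil200/\gamma\rceil$ fresh copies with the projector $[\psi]$, and accept if all of them pass. A state that is $(\gamma/100)$-far from $\calF$ is accepted with probability at most $e^{-2}<1/3$.
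\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
In case (i), the inner product of two distinct states is the fraction of positions on which the codewords agree. So $\calF$ is $\delta_\calC$-separated, and $|\calF|=|\calC|$.

In case (ii), two codewords give the same state exactly when their difference is constant, so $|\calF|=|\calC|/q$. Let $u$ be a nonconstant difference of codewords. Subtracting any constant from $u$ leaves a nonzero codeword, so $u$ takes each value on at most a $1-\delta_\calC$ fraction of positions. For independent uniform positions $a$ and $a'$, we therefore have $\Pr[u_a\ne u_{a'}]\ge\delta_\calC$. The infidelity of the two states is
$$\E_{a,a'}\Big[1-\cos\frac{2\pi(u_a-u_{a'})}q\Big]\ge\delta_\calC\cdot2\sin^2(\pi/q)\ge\delta_\calC/q^2 .$$
In both cases the claim follows from Theorem~\ref{thm:main}, using $\log q\le1/\gamma$ in case (ii).
\end{proof}

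\section{Open Problems}

Several questions remain.

\begin{enumerate}
\item What is the right exponent in Theorem~\ref{thm:main}? Stabilizer states show that the exponent of $n$ is at least $2$. We do not know whether $\log|\calF|=O(t^2n^2)$ for constant $\gamma$.

\item Does Theorem~\ref{thm:main} hold for families of pairwise far \emph{mixed} states? Our anchors use the fact that the average of nearby pure states has a dominant eigenvector.

\item More generally, how many mutually far connected components can a testable property have, if the components are allowed to have large diameter? In view of Theorem~\ref{thm:peaks}, a proof of $\QMA(2)=\NEXP$ that tests a quantum encoding of the assignment cannot represent the assignments by separated peaks. Representing each by a large set of states is not ruled out.
\end{enumerate}

\end{document}
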